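\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Double Recurrence Along Boxes over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the families of boxes along which Bourgain's double recurrence theorem holds for all measure preserving actions of $\F_q[t]^k$, $q\ge 3$. They are exactly the families that become finite unions of chains once the boxes with a short side are discarded. In particular, the function field form of the multi-parameter Furstenberg--Bergelson--Leibman conjecture fails for two bounded functions and linear iterates. It also fails for a single action of $\F_q[t]$ with polynomial iterates, and for one function and a nilpotent group of step two. The corresponding problem over the integers is not decided here.
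\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $T$ be an invertible measure preserving map of a probability space $(X,\mu)$. Much of modern pointwise ergodic theory grew out of the averages
\begin{equation}\label{two}
\frac1N\sum_{n=1}^N f(T^{P(n)}x)\qquad\text{and}\qquad \frac1N\sum_{n=1}^N f(T^{an}x)\,g(T^{bn}x),
\end{equation}
where $P\in\Z[n]$ and $a,b\in\Z$. Bourgain proved that both converge almost everywhere for bounded functions \cite{B1,B2}. The second result is his double recurrence theorem. Lacey \cite{L} proved the associated maximal inequality beyond the H\"older range, and Do, Oberlin and Palsson \cite{DOP} obtained variational bounds. In 2022, Krause, Mirek and Tao \cite{KMT} treated the pair of iterates $(n,P(n))$. In 2026, L\^e and Lott \cite{LL} proved the $L^2$ theorem for the first average in \eqref{two} with $\Z$ replaced by $\F_q[t]$.

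\subsection{Multi-Parameter Theory}
Dunford \cite{D} and Zygmund \cite{Z} showed in 1951 that Birkhoff's theorem holds on $L^p$, $p>1$, for boxes $[1,N_1]\times\cdots\times[1,N_k]$ whose sides tend to infinity independently. Bourgain, Mirek, Stein and Wright \cite{BMSW} extended the first theorem in \eqref{two} to such boxes, and Hejna-\L y\.zwa, Kim, Langowski, Mirek, Song and Wright \cite{HKLMSW} recently did so for all polynomial mappings and commuting transformations. The multi-parameter Furstenberg--Bergelson--Leibman conjecture (see \cite{BMSW} and \cite[Conjecture 1.1]{KS2}) predicts the same for
\begin{equation}\label{fbl}
\frac1{N_1\cdots N_k}\sum_{n_1=1}^{N_1}\cdots\sum_{n_k=1}^{N_k}\ \prod_{j=1}^r f_j\big(T_1^{P_{1,j}(n)}\cdots T_d^{P_{d,j}(n)}x\big)
\end{equation}
whenever the $f_j$ are bounded and $T_1,\dots,T_d$ generate a nilpotent group. A basic case with $r=2$ is double recurrence along boxes.

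For singular kernels a second parameter can destroy boundedness, and the cause is the phase $n_1n_2$. Fefferman \cite{F} used it to make double Fourier series diverge. Garaev \cite{G} showed that the sums $\sum e^{2\pi i\xi n_1n_2}/(n_1n_2)$ are unbounded, and Muscalu, Pipher, Tao and Thiele \cite{MPTT} showed that the double bilinear Hilbert transform is unbounded. Kim and Song \cite{KS1}, whose paper is our starting point, located this obstruction for a general polynomial phase at the vertices of the Newton polyhedron with two odd components. None of these examples makes an average of bounded functions diverge. We show that over function fields bilinear phases do produce such divergence, and we find exactly when.

\subsection{Main Results}
Let $q\ge3$ be a prime power and $G=\F_q[t]^k$. A \emph{system} is a probability space $(X,\mu)$ with a measure preserving action $(T_v)_{v\in G}$ of the additive group $G$. For $N\in\N^k$ define the box
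\[
R(N):=\{v\in G:\deg v_\nu<N_\nu\ \text{for}\ \nu=1,\dots,k\}.
\]
For distinct $a,b\in\F_q^*$, the double recurrence averages are
\begin{equation}\label{avg}
A_N(f,g)(x):=\frac1{|R(N)|}\sum_{v\in R(N)}f(T_{av}x)\,g(T_{bv}x).
\end{equation}

\begin{definition}
Order $\N^k$ coordinatewise. The \emph{width} of a subset of $\N^k$ is the supremum of the sizes of its antichains, that is, of its subsets of pairwise incomparable elements. For $\cN\subset\N^k$ put
\[
\cN_L:=\{N\in\cN:\min(N_1,\dots,N_k)\ge L\}.
\]
We always assume that $\cN_L\neq\emptyset$ for every $L$. Limits \emph{along} $\cN$ are taken over $N\in\cN$ as $\min(N_1,\dots,N_k)\to\infty$.
\end{definition}

\begin{main}\label{mt1}
Let $a,b\in\F_q^*$ be distinct and let $\cN\subset\N^k$. The averages $A_N(f,g)$ converge almost everywhere along $\cN$, for every system and all $f,g\in L^\infty(X)$, if and only if
\begin{equation}\label{cond}
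\cN_L\ \text{has finite width for some}\ L.
\end{equation}
Moreover, suppose that \eqref{cond} fails and let $\epsilon>0$. Then there are an ergodic system and a set $E$ with $0<\mu(E)<\epsilon$, both independent of $a$ and $b$, such that
\begin{equation}\label{gap}
\limsup_{\cN}A_N(\one_E,\one_E)-\liminf_{\cN}A_N(\one_E,\one_E)\ \ge\ \frac{\mu(E)}{2q}\qquad\text{almost everywhere.}
\end{equation}
\end{main}

\begin{remark}
For $k\ge2$ the family $\cN=\N^k$ violates \eqref{cond}. So does
\[
\{N\in\N^2:|N_1-N_2|\le\omega(N_1)\}
\]
for any $\omega$ tending to infinity, however slowly. Convergence in norm, on the other hand, holds along all of $\N^k$; see Remark \ref{norm}.
\end{remark}

\begin{remark}
Finite width is the condition in a theorem of Stokolos \cite{S}, where it characterizes weak type $(1,1)$ for the linear maximal function over a family of dyadic rectangles. See \cite{HS} for an ergodic version. Linear averages of bounded functions converge along every family of boxes. Main Theorem \ref{mt1} says that, with two functions, the condition from the linear $L^1$ theory is already needed for indicator functions.
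\end{remark}

Two other special cases of \eqref{fbl} also fail over $\F_q[t]$.

\begin{main}\label{mt2}
Let $k=2$ and let $p$ be the characteristic of $\F_q$.
\begin{itemize}
\item[(i)] Let $p$ be odd and $P(m,n)=m^p+tn^p$. There are an ergodic action $(U_m)$ of $\F_q[t]$ and a set $E$ such that the averages
\[
\frac1{|R(N)|}\sum_{(m,n)\in R(N)}\one_E(U_{P(m,n)}x)\,\one_E(U_{-P(m,n)}x)
\]
diverge almost everywhere as $\min(N_1,N_2)\to\infty$.
\item[(ii)] There are measure preserving actions $(T_m)$ and $(S_n)$ of $\F_q[t]$ which generate a nilpotent group of step two, and a set $E$, such that the averages
\begin{equation}\label{nil}
\frac1{|R(N)|}\sum_{(m,n)\in R(N)}\one_E(T_{-m}S_nT_mS_{-n}x)
\end{equation}
diverge on a set of positive measure as $\min(N_1,N_2)\to\infty$.
\end{itemize}
\end{main}

\begin{remark}\label{short}
These theorems fall short of deciding the conjecture for \eqref{fbl} over $\Z$. The two settings really differ. Over $\Z$ the commutator in \eqref{nil} is the $mn$-th power of one transformation, so those averages converge by \cite{BMSW}. Our constructions use arbitrarily many independent biadditive forms on $\F_q[t]\times\F_q[t]$, whereas every biadditive form on $\Z\times\Z$ is a multiple of $mn$. We also do not treat nonconstant $a,b\in\F_q[t]$.
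\end{remark}

\noindent{\bf Organization.}
Section \ref{s2} translates \eqref{cond} and its negation into statements about chains and staircases, and outlines the argument. Section \ref{s3} introduces an energy that decreases along chains. Section \ref{s4} uses it to prove the sufficiency of \eqref{cond}. Section \ref{s5}, which contains the main construction, proves the necessity and Main Theorem \ref{mt2}.

\medskip
\noindent{\bf Notation.}
We write $\N=\{1,2,\dots\}$, and $\E_{v\in V}$ for the average over a finite set $V$. For a finite $\F_q$-vector space $V$, the space of linear forms $V\to\F_q$ is $V^*$. We fix a nontrivial additive character $\psi$ of $\F_q$. The coefficient of $t^j$ in a polynomial or power series $m$ is $[t^j]m$.

\section{Chains and Staircases}\label{s2}

\subsection{Chains}
Dilworth's theorem \cite{Di} states that a partially ordered set of finite width $w$, finite or not, is a union of $w$ chains. Thus \eqref{cond} means that some $\cN_L$ is a finite union of chains. An infinite chain in $\N^k$ can be listed as an increasing sequence.

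\subsection{Staircases}
\begin{definition}\label{stair}
A sequence $N^1,\dots,N^J\in\N^k$ is a \emph{staircase} if there are coordinates $\nu\ne\nu'$ with
\[
N^1_\nu<\cdots<N^J_\nu\qquad\text{and}\qquad N^1_{\nu'}>\cdots>N^J_{\nu'}.
\]
Its \emph{corner forms} are the linear forms on $G$ given by
\[
\sigma_j(v):=[t^{N^j_\nu-1}]\,v_\nu,\qquad \tau_j(v):=[t^{N^j_{\nu'}-1}]\,v_{\nu'}\qquad(1\le j\le J).
\]
\end{definition}

\begin{lemma}\label{ramsey}
If \eqref{cond} fails, then every $\cN_L$ contains staircases of every length.
\end{lemma}

\begin{proof}
List a large antichain in $\cN_L$ as $M^1,M^2,\dots$. For $i<j$ there is a pair $(\nu,\nu')$ with $M^i_\nu<M^j_\nu$ and $M^i_{\nu'}>M^j_{\nu'}$. Use one such pair as the color of $\{i,j\}$. There are fewer than $k^2$ colors, so Ramsey's theorem gives a monochromatic set of any prescribed size once the antichain is large enough. Such a set is a staircase.
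\end{proof}

The product $\sigma_j\tau_j$ is visible on the $j$-th box of a staircase and on no other.

\begin{lemma}\label{corner}
Let $N^1,\dots,N^J$ be a staircase and let $v$ be uniformly distributed in $R(N^i)$. Then $\sigma_j(v)\tau_j(v)=0$ for all $j\neq i$. The product $\sigma_i(v)\tau_i(v)$ equals $0$ with probability $(2q-1)/q^2$, and it equals each $c\in\F_q^*$ with probability $(q-1)/q^2$.
\end{lemma}

\begin{proof}
If $j>i$, then $N^j_\nu-1\ge N^i_\nu$, so $\sigma_j(v)=0$. If $j<i$, then $\tau_j(v)=0$ for the same reason. Finally, $(\sigma_i(v),\tau_i(v))$ is uniformly distributed in $\F_q^2$.
\end{proof}

\subsection{Sketch of the Proof}
Along a chain the problem has one parameter, and the time-frequency methods of \cite{L,T,DOP} are the closest earlier work. We give a short direct proof by a telescoping energy, in the spirit of the Bellman function argument of Kova\v c \cite{K}. The energy is a cubic sum of local Fourier coefficients, and its total decrease controls the maximal oscillation of the averages.

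For the necessity we build $E$ in stages. At each stage $E$ is described by a subset of a finite box that is invariant under multiplication by $\F_q^*$. The bilinear average centered at the origin of that box is therefore $\mu(E)$, while its mean over all centers is $\mu(E)^2$. At the next stage we twist by a vector valued quadratic form $\sum_j\sigma_j\tau_j\gamma_j$, which plays the role of Fefferman's phase. By Lemma \ref{corner}, averaging over the $i$-th box moves the center along the line $\F_q\gamma_i$. We let the $\gamma_j$ run through the whole previous box. Then, whatever the center is, some box of the staircase moves it to the origin with probability about $1/q$.

\section{The Energy Method}\label{s3}

In this section $V_0\subset V_1\subset\cdots$ are finite $\F_q$-subspaces of $G$ with $\dim V_{n+1}/V_n=1$. We fix a system and functions $f,g$ with $|f|,|g|\le1$, and we put
\[
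B_n(x):=\E_{v\in V_n}f(T_{av}x)\,g(T_{bv}x).
\]

\subsection{Local Fourier Coefficients}
For $h\in L^\infty(X)$ and $\xi\in V_n^*$ let
\[
h_{n,\xi}(x):=\E_{v\in V_n}\psi(-\xi(v))\,h(T_vx),\qquad \Pi_nh:=h_{n,0}.
\]
The operator $\Pi_n$ is an average and preserves integrals. We write $\eta\succ\xi$ if $\eta\in V_{n+1}^*$ restricts to $\xi$ on $V_n$. Each $\xi$ has $q$ such extensions. A change of variables, Fourier inversion and Parseval's identity give
\begin{gather}
h_{n,\xi}\circ T_v=\psi(\xi(v))\,h_{n,\xi}\quad(v\in V_n),\label{f1}\\
h=\sum_{\xi\in V_n^*}h_{n,\xi},\qquad h_{n,\xi}=\sum_{\eta\succ\xi}h_{n+1,\eta},\label{f2}\\
\sum_{\xi\in V_n^*}|h_{n,\xi}|^2=\Pi_n|h|^2,\qquad \sum_{\eta\succ\xi}|h_{n+1,\eta}|^2=\Pi_{n+1}|h_{n,\xi}|^2.\label{f3}
\end{gather}
Expand $f$ and $g$ by \eqref{f2} and use \eqref{f1}. Only pairs of frequencies with $a\xi_1+b\xi_2=0$ survive the average over $V_n$, so
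\begin{equation}\label{Bn}
B_n=\sum_{\xi\in V_n^*}f_{n,b\xi}\,g_{n,-a\xi}.
\end{equation}

\begin{definition}
For $h\in L^\infty(X)$ set
\begin{align*}
m_{n,\xi}(h)&:=|f_{n,b\xi}|^2+|g_{n,-a\xi}|^2+|h_{n,(a-b)\xi}|^2,\\
\cE_n(h)&:=\int_X\sum_{\xi\in V_n^*}m_{n,\xi}(h)^{3/2}\,d\mu .
\end{align*}
\end{definition}

The scalars $a$, $b$ and $a-b$ are nonzero, so each of them permutes $V_n^*$. By \eqref{f3},
\begin{equation}\label{size}
0\le\cE_n(0)\le2^{3/2},\qquad \cE_n(0)\le\cE_n(h).
\end{equation}

\subsection{Decrease of the Energy}
\begin{lemma}\label{decrease}
For every $h\in L^\infty(X)$,
\[
\Big|\int_X h\,(B_n-B_{n+1})\,d\mu\Big|\le3q^2\big(\cE_n(h)-\cE_{n+1}(h)\big).
\]
In particular, $\cE_n(h)$ is nonincreasing in $n$.
\end{lemma}

\begin{proof}
By \eqref{Bn} and \eqref{f2},
\[
B_n-B_{n+1}=\sum_{\xi\in V_n^*}\ \sum_{\substack{\eta_1,\eta_2\succ\xi\\ \eta_1\ne\eta_2}}f_{n+1,b\eta_1}\,g_{n+1,-a\eta_2}.
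\]
Each product on the right satisfies \eqref{f1} on $V_{n+1}$ with frequency $b\eta_1-a\eta_2$. When we integrate it against $h$, we may therefore replace $h$ by $h_{n+1,(a-b)\eta_3}$, where
\[
\eta_3:=\frac{a\eta_2-b\eta_1}{a-b}\succ\xi .
\]
The forms $\eta_1,\eta_2,\eta_3$ are distinct, because
\[
\eta_3-\eta_1=\frac{a(\eta_2-\eta_1)}{a-b},\qquad \eta_3-\eta_2=\frac{b(\eta_2-\eta_1)}{a-b}.
\]

Fix $x$ and $\xi$, and arrange the numbers $m_{n+1,\eta}(h)(x)$, $\eta\succ\xi$, as $M_1\ge M_2\ge\cdots\ge M_q$. Since the three forms are distinct,
\[
|f_{n+1,b\eta_1}\,g_{n+1,-a\eta_2}\,h_{n+1,(a-b)\eta_3}|\le(M_1M_2M_3)^{1/2}\le M_1^{1/2}M_2 .
\]
With $M=M_1+\cdots+M_q$ we have
\begin{align*}
M^{3/2}-\sum_iM_i^{3/2}&=\sum_iM_i\big(M^{1/2}-M_i^{1/2}\big)\\
&\ge M_1\big((M_1+M_2)^{1/2}-M_1^{1/2}\big)\ge\tfrac13M_1^{1/2}M_2 .
\end{align*}
By \eqref{f3}, $M=\Pi_{n+1}m_{n,\xi}(h)$. Jensen's inequality then gives $M^{3/2}\le\Pi_{n+1}\big(m_{n,\xi}(h)^{3/2}\big)$. There are fewer than $q^2$ pairs $(\eta_1,\eta_2)$ for each $\xi$, so
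\[
\Big|\int h\,(B_n-B_{n+1})\Big|\le3q^2\int\sum_{\xi\in V_n^*}\Big(\Pi_{n+1}\big(m_{n,\xi}(h)^{3/2}\big)-\sum_{\eta\succ\xi}m_{n+1,\eta}(h)^{3/2}\Big).
\]
The right side equals $3q^2(\cE_n(h)-\cE_{n+1}(h))$.
\end{proof}

\subsection{Change of the Test Function}
\begin{lemma}\label{change}
If $|h|,|h'|\le\lambda\le1$, then $|\cE_n(h')-\cE_n(h)|\le6\lambda\|h'-h\|_{L^1(X)}$.
\end{lemma}

\begin{proof}
Let $\delta=h'-h$ and $h^s=h+s\delta$ for $0\le s\le1$, so that $|h^s|\le\lambda$. We have $|\delta_{n,\xi}|\le\Pi_n|\delta|$ for every $\xi$. By \eqref{f3}, $\sum_\xi m_{n,\xi}(h^s)\le3$ and $\sum_\xi|h^s_{n,\xi}|^2\le\lambda^2$. The Cauchy--Schwarz inequality now yields
\begin{align*}
\Big|\frac{d}{ds}\sum_\xi m_{n,\xi}(h^s)^{3/2}\Big|
&\le3\sum_\xi m_{n,\xi}(h^s)^{1/2}\,|h^s_{n,(a-b)\xi}|\,|\delta_{n,(a-b)\xi}|\\
&\le3\sqrt3\,\lambda\,\Pi_n|\delta| .
\end{align*}
Integrate over $s$ and over $X$.
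\end{proof}

\section{Oscillation Estimate and Sufficiency}\label{s4}

\begin{proposition}\label{osc}
In the setting of Section \ref{s3}, for all $n_0<n_1$,
\[
\Big\|\max_{n_0\le n\le n_1}|B_n-B_{n_1}|\Big\|_{L^1(X)}\le15q^2\big(\cE_{n_0}(0)-\cE_{n_1}(0)\big)^{1/2}.
\]
Consequently $B_n$ converges almost everywhere.
\end{proposition}

\begin{proof}
Call the maximum $O(x)$. Choose measurable functions $n(x)\in[n_0,n_1]$ and $u(x)$, with $|u|=1$, such that $O(x)=u(x)\big(B_{n(x)}(x)-B_{n_1}(x)\big)$. For $0<\lambda\le1$ put
\[
h_n:=\lambda\,u\,\one_{\{x:\,n(x)\le n\}} .
\]
Then $h_{n_0-1}=0$ and $\sum_{n}\|h_n-h_{n-1}\|_{L^1}\le\lambda$. Telescoping and Lemma \ref{decrease} give
\[
\lambda\int O=\sum_{n=n_0}^{n_1-1}\int h_n\,(B_n-B_{n+1})\le3q^2\sum_{n=n_0}^{n_1-1}\big(\cE_n(h_n)-\cE_{n+1}(h_n)\big).
\]
The last sum equals
\[
\cE_{n_0}(0)-\cE_{n_1}(h_{n_1-1})+\sum_{n=n_0}^{n_1-1}\big(\cE_n(h_n)-\cE_n(h_{n-1})\big).
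\]
By \eqref{size} and Lemma \ref{change} this is at most $\Delta+6\lambda^2$, where $\Delta=\cE_{n_0}(0)-\cE_{n_1}(0)\le2^{3/2}$. Hence
\[
\int O\le3q^2\Big(\frac\Delta\lambda+6\lambda\Big).
\]
Take $\lambda=(\Delta/6)^{1/2}$ if $\Delta>0$, and let $\lambda\to0$ if $\Delta=0$. This proves the estimate.

The sequence $\cE_n(0)$ decreases to a limit $\cE_\infty\ge0$. The triangle inequality and monotone convergence give
\[
\Big\|\sup_{n,n'\ge n_0}|B_n-B_{n'}|\Big\|_{L^1(X)}\le30q^2\big(\cE_{n_0}(0)-\cE_\infty\big)^{1/2}.
\]
The supremum decreases with $n_0$ and the right side tends to $0$. So $(B_n(x))$ is a Cauchy sequence for almost every $x$.
\end{proof}

\begin{proof}[Proof of the sufficiency of \eqref{cond}]
We may assume $|f|,|g|\le1$. Every strictly increasing sequence of boxes is a subsequence of a sequence $(V_n)$ as in Section \ref{s3}. By Proposition \ref{osc}, $A_N(f,g)$ converges almost everywhere along every infinite chain.

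Write $\cN_L$ as a finite union of chains. A chain on which $\min_\nu N_\nu$ is bounded does not affect limits along $\cN$, and we discard it. For any two of the remaining chains, each element of one lies below all sufficiently late elements of the other. So there is a third chain containing infinitely many elements of both, and the two limits agree almost everywhere. Since there are only finitely many chains, $A_N(f,g)$ converges almost everywhere along $\cN$.
\end{proof}

\begin{remark}\label{norm}
Let $\cE(N)$ be the energy with $h=0$ associated with the subspace $R(N)$. It is nonnegative and nonincreasing in $N$. Proposition \ref{osc} gives
\[
\|A_N(f,g)-A_{N'}(f,g)\|_{L^1}\le15q^2(\cE(N)-\cE(N'))^{1/2}\qquad\text{for }N\le N'.
\]
Any two elements of $\N^k$ have a common upper bound, so the averages converge in $L^1(X)$ along all of $\N^k$.
\end{remark}

\section{Necessity}\label{s5}

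Assume that \eqref{cond} fails and let $\epsilon>0$. The system below is a rank one construction of the kind familiar for sums of finite groups; see for instance \cite{Da}. What matters here is the choice of the gluing maps $\Phi_n$.

\subsection{The Gluing Maps}
We choose integers $L_0<L_1<\cdots$, put $G_n:=R(L_n,\dots,L_n)$, and define maps $\Phi_n:G_{n+1}\to G_n$. First take $L_0$ so large that $|G_0|>\max(q^2,1/\epsilon)$.

Suppose that $L_n$ has been chosen. List all elements of $G_n$ as $\gamma_1,\dots,\gamma_J$. By Lemma \ref{ramsey} there is a staircase
\[
N^1,\dots,N^J\in\cN_{L_n+1},
\]
with corner forms $\sigma_j,\tau_j$. We call it the $n$-th staircase and suppress its dependence on $n$. Let $L_{n+1}:=1+\max_{j,\nu}N^j_\nu$, so that $G_n\subset R(N^j)\subset G_{n+1}$ for all $j$.

For $z\in G_{n+1}$ let $\pi(z)\in G_n$ be the reduction of $z$ modulo $t^{L_n}$ in each coordinate, and put
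\[
e_n(z):=[t^{L_{n+1}-1}]\,z_1 .
\]
The linear form $e_n$ vanishes on every $R(N^j)$. The forms $e_n$, $\sigma_j$ and $\tau_j$ all vanish on $G_n$. Define
\begin{equation}\label{Phi}
\Phi_n(z):=
\begin{cases}
\displaystyle \pi(z)+\frac1{e_n(z)}\sum_{j=1}^J\sigma_j(z)\tau_j(z)\,\gamma_j&\text{if } e_n(z)\neq0,\\[1ex]
\pi(z)&\text{if } e_n(z)=0.
\end{cases}
\end{equation}
Directly from the definition,
\begin{align}
\Phi_n(z+w)&=\Phi_n(z)+w&&(w\in G_n),\label{equi}\\
\Phi_n(cz)&=c\,\Phi_n(z)&&(c\in\F_q^*).\label{hom}
\end{align}
The division by $e_n(z)$ is there to give \eqref{hom}. It leaves $\Phi_n$ polynomial of degree at most two on each coset of each $R(N^j)$, since $e_n$ is constant on these cosets.

\subsection{The System}
Let
\[
X:=\Big\{x=(x_0,x_1,\dots)\in\prod_{n\ge0}G_n:\ \Phi_n(x_{n+1})=x_n\ \text{for all } n\Big\}.
\]
By \eqref{equi}, the map $z\mapsto(\Phi_n(z),z+G_n)$ is a bijection from $G_{n+1}$ onto $G_n\times(G_{n+1}/G_n)$. Hence $x\mapsto(x_0,\,x_1+G_0,\,x_2+G_1,\dots)$ identifies $X$ with
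\[
G_0\times\prod_{n\ge0}G_{n+1}/G_n .
\]
Let $\mu$ be the product of the uniform measures on these factors. Then each $x_n$ is uniformly distributed in $G_n$. The events $\{e_n(x_{n+1})\ne0\}$ depend on different factors, and each has probability $1-1/q$. By the Borel--Cantelli lemma,
\begin{equation}\label{bc}
\text{for almost every $x$, we have $e_n(x_{n+1})\neq0$ for infinitely many $n$.}
\end{equation}

Given $v\in G$, choose $n$ with $v\in G_n$, and let $T_vx$ be the unique point of $X$ with
\[
(T_vx)_m=x_m+v\qquad\text{for all } m\ge n .
\]
By \eqref{equi} this point exists and does not depend on the choice of $n$. The maps $T_v$ form an action of $G$. They preserve $\mu$, because they preserve the distribution of $x_m$ for all large $m$. If $\varphi$ depends only on $x_n$, then $\E_{v\in G_n}\varphi\circ T_v=\int\varphi\,d\mu$. Such functions are dense in $L^2(X)$, so the action is ergodic.

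Let $E:=\{x:x_0=0\}$ and
\[
\alpha:=\mu(E)=|G_0|^{-1}<\min(q^{-2},\epsilon).
\]
For each $n$ we have $\one_E(x)=F_n(x_n)$, where
\[
F_n:=\one_{\{0\}}\circ\Phi_0\circ\cdots\circ\Phi_{n-1}:G_n\to\{0,1\}.
\]
Neither the system nor $E$ depends on $a$ or $b$. For $u\in G_n$ put
\[
C_n(u):=\E_{w\in G_n}F_n(u+aw)\,F_n(u+bw)\ \ge\ 0 .
\]

\begin{lemma}\label{Cn}
For every $n$ we have $C_n(0)=\alpha$ and $\E_{u\in G_n}C_n(u)=\alpha^2$.
\end{lemma}

\begin{proof}
The mean of $F_n$ is $\alpha$. By \eqref{hom}, $F_n(aw)=F_n(bw)=F_n(w)$, which gives the first identity. The second holds because $(u,w)\mapsto(u+aw,u+bw)$ is a bijection of $G_n^2$.
\end{proof}

\subsection{The Averages Along a Staircase}
\begin{proposition}\label{formula}
Suppose that $e_n(x_{n+1})\ne0$, and let $N^i$ belong to the $n$-th staircase. Then
\begin{equation}\label{key}
A_{N^i}(\one_E,\one_E)(x)=\frac{2q-1}{q^2}\,C_n(x_n)+\frac{q-1}{q^2}\sum_{c\in\F_q^*}C_n(x_n+c\gamma_i).
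\end{equation}
\end{proposition}

\begin{proof}
Write $z=x_{n+1}$ and $e=e_n(z)$. Let $v\in R(N^i)$ and $c\in\F_q$. Since $cv\in G_{n+1}$,
\[
\one_E(T_{cv}x)=F_n(\Phi_n(z+cv)).
\]
We have $e_n(z+cv)=e$. Expand \eqref{Phi} and use Lemma \ref{corner}, which removes every term quadratic in $v$ except the one with $j=i$. This gives
\[
\Phi_n(z+cv)=x_n+c\,\ell(v)+c^2s(v),
\]
where
\begin{align*}
\ell(v)&:=\pi(v)+e^{-1}\sum_{j=1}^J\big(\sigma_j(z)\tau_j(v)+\sigma_j(v)\tau_j(z)\big)\gamma_j,\\
s(v)&:=e^{-1}\sigma_i(v)\tau_i(v)\,\gamma_i .
\end{align*}
For $c\in\{a,b\}$ we have $c^2=(a+b)c-ab$. With $w(v):=\ell(v)+(a+b)s(v)$, it follows that
\[
\Phi_n(z+cv)=\big(x_n-ab\,s(v)\big)+c\,w(v)\qquad(c=a,b).
\]

If $v'\in G_n$, then $s(v+v')=s(v)$ and $w(v+v')=w(v)+v'$. So on each coset of $G_n$ in $R(N^i)$ the vector $s(v)$ is constant and $w(v)$ runs once through $G_n$. Averaging over these cosets first, we obtain
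\[
A_{N^i}(\one_E,\one_E)(x)=\E_{v\in R(N^i)}C_n\big(x_n-ab\,e^{-1}\sigma_i(v)\tau_i(v)\,\gamma_i\big).
\]
Since $ab\,e^{-1}\ne0$, the distribution given in Lemma \ref{corner} turns this into \eqref{key}.
\end{proof}

\begin{proof}[Proof of \eqref{gap}]
Suppose that $e_n(x_{n+1})\ne0$. The first term on the right of \eqref{key} does not depend on $i$. Call the second term $D_i$.

The vectors $\gamma_i$ exhaust $G_n$, so $\gamma_i=-x_n$ for some $i$. For this $i$, keep only the summand with $c=1$. Lemma \ref{Cn} gives
\[
D_i\ge\frac{q-1}{q^2}\,C_n(0)=\frac{q-1}{q^2}\,\alpha .
\]
On the other hand, for each $c\in\F_q^*$ the point $x_n+c\gamma_j$ runs through $G_n$ as $j$ varies. By Lemma \ref{Cn} the mean of $D_1,\dots,D_J$ is $(q-1)^2q^{-2}\alpha^2$, and some $D_j$ is at most this mean. Since $\alpha<q^{-2}$ and $q\ge3$,
\begin{align*}
A_{N^i}(\one_E,\one_E)(x)-A_{N^j}(\one_E,\one_E)(x)
&\ge\frac{\alpha}{q}\Big(1-\frac1q\Big)\big(1-(q-1)\alpha\big)\\
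&\ge\frac\alpha q\cdot\frac23\cdot\frac79>\frac{\alpha}{2q}.
\end{align*}
Both $N^i$ and $N^j$ belong to $\cN_{L_n+1}$, and $L_n\to\infty$. By \eqref{bc}, almost every $x$ admits such a pair for infinitely many $n$. This proves \eqref{gap} and completes the proof of Main Theorem \ref{mt1}.
\end{proof}

\subsection{Proof of Main Theorem \ref{mt2}}
\begin{proof}[Proof of (i)]
Take the system and the set $E$ given by Main Theorem \ref{mt1} for $k=2$, $\cN=\N^2$ and $(a,b)=(1,-1)$. The field $\F_q$ is perfect, so every $y\in\F_q[t]$ can be written uniquely as
\[
y=\sum_{i=0}^{p-1}t^iy_i^p,\qquad y_i\in\F_q[t].
\]
The map $y\mapsto(y_0,y_1)$ is an additive surjection onto $G$. Hence $U_y:=T_{(y_0,y_1)}$ is an ergodic action of $\F_q[t]$, and $U_{\pm P(m,n)}=T_{\pm(m,n)}$. The averages in (i) are therefore $A_N(\one_E,\one_E)$, and they diverge by \eqref{gap}.
\end{proof}

\begin{proof}[Proof of (ii)]
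Choose finite $\F_q$-vector spaces $H_1,H_2,\dots$ with
\[
\sum_{r\ge1}|H_r|^{-1}<\frac{q-1}{q^2}.
\]
For each $r$, list $H_r$ as $\gamma_{r,1},\dots,\gamma_{r,J_r}$ and consider the staircase
\[
N^{r,j}:=(r+j,\ r+J_r-j),\qquad 1\le j\le J_r .
\]
For $m\in\F_q[[t]]$ and $n\in\F_q[t]$ put
\[
\beta_r(m,n):=\sum_{j=1}^{J_r}\big([t^{r+j-1}]m\big)\big([t^{r+J_r-j-1}]n\big)\,\gamma_{r,j}.
\]
Then $\beta=(\beta_r)_{r\ge1}$ is a bilinear map with values in $H=\prod_rH_r$. On $X=\F_q[[t]]\times H$, with its Haar probability measure $\mu$, define
\[
T_m(y,z):=(y+m,z),\qquad S_n(y,z):=(y,z+\beta(y,n)).
\]
These are measure preserving actions of $\F_q[t]$, and
\[
T_{-m}S_nT_mS_{-n}(y,z)=(y,z+\beta(m,n)).
\]
Translations in $z$ commute with both actions, so the group they generate is nilpotent of step two.

Let $E=\{(y,z):z_r=0\ \text{for some}\ r\}$, so that $\mu(E)<(q-1)/q^2$. Given $(y,z)$ and $r$, choose $i$ with $\gamma_{r,i}=-z_r$. By Lemma \ref{corner}, $\beta_r(m,n)=-z_r$ for a proportion at least $(q-1)/q^2$ of the pairs $(m,n)\in R(N^{r,i})$. Since $r$ is arbitrary, the upper limit of \eqref{nil} is at least $(q-1)/q^2$ at every point. But each average \eqref{nil} has integral $\mu(E)$. If the averages converged almost everywhere, bounded convergence would give $\mu(E)\ge(q-1)/q^2$, a contradiction.
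\end{proof}

\end{document}
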